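\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\bias}{bias}

\begin{document}

\title[Exact and uniform inverse theorems]{On exact and uniform inverse theorems for Gowers norms in abelian groups of bounded torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candela, Gonz\'alez-S\'anchez and Szegedy asked whether a sufficiently balanced morphism from a finite abelian $p$-group to a finite $k$-step nilspace is always a function of boundedly many polynomials of degree at most $k$. They showed that this would imply the inverse theorem of optimal degree for the Gowers norms on groups of bounded torsion, which Jamneshan, Shalom and Tao have since proved. Starting from that theorem, we answer the question positively for all abelian groups and without any balance assumption. The nilspace axioms are not needed either. We show that if a finite colouring of an abelian group determines the colour of one vertex of a $(k+1)$-dimensional cube from the colours of the others, then it is a function of boundedly many polynomials of degree at most $k$. On groups of bounded torsion we prove the analogous statement for every linear configuration of finite complexity. We also obtain an inverse theorem in the supremum norm for dual functions. From it we deduce a Bogolyubov theorem of every order, and a structure theorem for minimal actions of finite order of groups of bounded torsion. The bounds are qualitative.
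\end{abstract}
\maketitle

\section{Introduction}

\noindent An inverse theorem for a Gowers norm describes a function by its correlations with structured objects. Such a description ignores sets of small density. Several basic problems in higher-order Fourier analysis concern every point of the group: the description of nilspace morphisms, of the sets that complete cubes in a dense set, and of topological systems of finite order.

This paper treats these problems for \emph{$m$-torsion} abelian groups, that is, groups $G$ with $mG=0$. We write $\T=\mathbb{R}/\Z$, $e(\theta)=e^{2\pi i\theta}$ and $\partial_hP(x)=P(x+h)-P(x)$. A map $P$ between abelian groups has \emph{degree at most $k$} if all its $(k+1)$-fold differences vanish. We denote by $\Poly_k(G)$ the group of maps $P:G\to\T$ of degree at most $k$ with $P(0)=0$.

The inverse theorem for $m$ prime is due to Tao and Ziegler \cite{TZ}. For general $m$, Jamneshan, Shalom and Tao \cite{JST1} first obtained correlation with a polynomial of some degree $C(k,m)$. Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGSS2} reached degree $k$ when $m$ is squarefree or $k=2$, and in general with projected phase polynomials. The optimal degree was then established in \cite{JST2}.

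\begin{theorem}[Jamneshan--Shalom--Tao \cite{JST2}]\label{thm:JST}
For all $k,m\in\mathbb{N}$ and $\delta>0$ there is $\varepsilon>0$ with the following property. If $G$ is a finite $m$-torsion abelian group and $f:G\to\mathbb{C}$ is $1$-bounded with $\|f\|_{U^{k+1}}>\delta$, then $|\E_x f(x)e(-P(x))|>\varepsilon$ for some $P\in\Poly_k(G)$.
\end{theorem}

\noindent In \cite{CGSS2} this theorem had been reduced to the following exact statement, which was known for vector spaces over $\mathbb{F}_p$ from \cite{CGSS1}.

\begin{question}[{\cite[Question 1.6]{CGSS2}}]\label{Q}
Let $\phi$ be a sufficiently balanced morphism from a finite abelian $p$-group $G$ to a finite $k$-step $p$-nilspace $X$. Can one write $\phi=F\circ g$, where $g$ is a morphism from $G$ to a $k$-step abelian group nilspace $Y$ of size $O_{|X|,k,p}(1)$ and $F:Y\to X$ is an arbitrary map?
\end{question}

\noindent Our first result answers this question in a form that makes no reference to nilspaces or to torsion. Let $V_n=\{0,1\}^n\setminus\{0\}$, and for $h\in G^n$ write $\omega\cdot h=\sum_i\omega_ih_i$.

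\begin{theorem}\label{thm:cube}
For every $k\in\mathbb{N}$ and finite set $\Sigma$ there are $r,N\in\mathbb{N}$ such that the following holds. Let $G$ be any abelian group, and let $\phi:G\to\Sigma$ and $\Psi:\Sigma^{V_{k+1}}\to\Sigma$ satisfy
\begin{equation}\label{eq:cuberule}
\phi(x)=\Psi\big((\phi(x+\omega\cdot h))_{\omega\in V_{k+1}}\big)\qquad\text{for all }x\in G,\ h\in G^{k+1}.
\end{equation}
Then $\phi=F(P_1,\dots,P_r)$ for some map $F$ and some $P_1,\dots,P_r\in\Poly_k(G)$ with $NP_i=0$.
\end{theorem}

\noindent When $\Sigma$ is an abelian group and $\Psi$ is the alternating sum, \eqref{eq:cuberule} is the equation defining polynomials. So an arbitrary nonlinear rule $\Psi$ produces nothing beyond functions of the solutions of this one linear rule.

\begin{corollary}\label{cor:Q}
Question \ref{Q} has a positive answer. Moreover, $G$ may be any abelian group, $X$ any finite $k$-step nilspace and $\phi$ any morphism, and $|Y|$ is bounded in terms of $|X|$ and $k$ alone.
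\end{corollary}

\noindent On groups of bounded torsion, cubes can be replaced by general linear configurations.

\begin{defn}
A \emph{configuration} on a finite abelian group $G$ is a subgroup $K\le G^{t+1}$, with elements $u=(u_0,\dots,u_t)$, such that $u\mapsto(u_0,u_j)$ maps $K$ onto $G^2$ for each $j\in[t]$. It has \emph{complexity at most $k$} if
\[
\Big|\E_{u\in K}\prod_{j=0}^tf_j(u_j)\Big|\le\|f_0\|_{U^{k+1}}
\]
for all $1$-bounded functions $f_0,\dots,f_t$ on $G$.
\end{defn}

\noindent Every configuration has complexity at most $t-1$; see Lemma \ref{lem:CS}. The $(k+1)$-dimensional cubes form a configuration of complexity at most $k$, by the Gowers--Cauchy--Schwarz inequality.

\begin{theorem}\label{thm:config}
For all $k,m,t\in\mathbb{N}$ and every finite set $\Sigma$ there is $r\in\mathbb{N}$ such that the following holds. Let $K\le G^{t+1}$ be a configuration of complexity at most $k$ on a finite $m$-torsion abelian group $G$. Let $\phi:G\to\Sigma$ and $\Psi:\Sigma^t\to\Sigma$ satisfy
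\begin{equation}\label{eq:rule}
\phi(u_0)=\Psi(\phi(u_1),\dots,\phi(u_t))\qquad\text{for all }u\in K.
\end{equation}
Then $\phi$ is a function of $r$ elements of $\Poly_k(G)$.
\end{theorem}

\noindent Our next result concerns arbitrary bounded functions. The \emph{dual function} of a family $\mathbf{f}=(f_\omega)_{\omega\in V_n}$ of functions on $G$ is
\[
\D_n\mathbf{f}(x)=\E_{h\in G^n}\prod_{\omega\in V_n}f_\omega(x+\omega\cdot h).
\]
Theorem \ref{thm:JST} amounts to the approximation of $\D_{k+1}\mathbf{f}$ in $L^2$ by polynomial phases of degree at most $k$. We show that the approximation can be made uniform.

\begin{theorem}[Uniform inverse theorem]\label{thm:uniform}
For all $k,m\in\mathbb{N}$ and $\varepsilon>0$ there is $r\in\mathbb{N}$ such that the following holds. If $G$ is a finite $m$-torsion abelian group and $\mathbf{f}=(f_\omega)_{\omega\in V_{k+1}}$ consists of $1$-bounded functions on $G$, then there are $P_i\in\Poly_k(G)$ and $|c_i|\le1$ with
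\[
\max_{x\in G}\Big|\D_{k+1}\mathbf{f}(x)-\sum_{i=1}^rc_i\,e(P_i(x))\Big|\le\varepsilon.
\]
\end{theorem}

\noindent We give two consequences. For $k=1$, the first is Bogolyubov's theorem that $A+A-A$ contains a coset of a subgroup of bounded index when $A$ is dense.

\begin{corollary}\label{cor:Bog}
For all $k,m\in\mathbb{N}$ and $\varepsilon>0$ there is $r\in\mathbb{N}$ such that the following holds. For every subset $A$ of a finite $m$-torsion abelian group $G$ there is a union $W$ of joint level sets of $r$ elements of $\Poly_k(G)$ such that $|A\setminus W|\le\varepsilon|G|$, and such that for \emph{every} $x\in W$ there is $h\in G^{k+1}$ with $x+\omega\cdot h\in A$ for all $\omega\in V_{k+1}$.
\end{corollary}

\noindent For the second, let a countable abelian group $\Gamma$ act by homeomorphisms on a compact metric space $X$. Let $Q^{k+1}(X)$ be the closure of the set of tuples $((\omega\cdot h)x)_{\omega\in\{0,1\}^{k+1}}$ with $x\in X$ and $h\in\Gamma^{k+1}$. Following Host, Kra and Maass \cite{HKM}, a minimal system has \emph{order $k$} if each element of $Q^{k+1}(X)$ is determined by its coordinates indexed by $V_{k+1}$. A \emph{polynomial of degree at most $k$} on $X$ is a map $X\to\T$ whose $(k+1)$-fold differences along $\Gamma$ vanish.

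\begin{theorem}\label{thm:top}
Let $\Gamma$ be a countable abelian group of bounded torsion. Every minimal $\Gamma$-system of order $k$ is a topological factor of a minimal $\Gamma$-system whose points are separated by continuous polynomials of degree at most $k$.
\end{theorem}

\noindent This is the topological counterpart of the theorem of \cite{JST2} that ergodic $\Gamma$-systems of order $k$ have Abramov extensions.

Theorem \ref{thm:JST} is an input to all these results, and we do not reprove it. Our task is to remove its exceptional sets. Over finite fields, the use of cubes through a fixed point for this purpose goes back to Green and Tao \cite{GT} and to Kaufman and Lovett \cite{KL}, who combined it with an approximation lemma of Bogdanov and Viola \cite{BV}. Those arguments work with regularized families of polynomials. Regularization is delicate on groups such as $(\Z/4\Z)^n$, where the exact roots of \cite{TZ} need not exist (see \cite{JST2}). We therefore treat one character at a time, and show that its average either vanishes or reduces to an average of lower degree. No equidistribution theorem is required.

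Section \ref{sec:limit} sets up the language of ultraproducts, and Section \ref{sec:pinned} contains the main induction. Theorems \ref{thm:cube} and \ref{thm:config} are proved in Section \ref{sec:exact}, and Theorem \ref{thm:uniform} with its consequences in Section \ref{sec:uniform}. We obtain no explicit bounds; this is discussed in the last section.

\section{Polynomials on limit groups}\label{sec:limit}

\noindent Fix $m\ge2$. In the next four lemmas all groups are finite and abelian, and $G$ is $m$-torsion.

\begin{lemma}\label{lem:values}
If $P\in\Poly_d(G)$ then $m^dP=0$.
\end{lemma}

\begin{proof}
Let $I$ be the augmentation ideal of $\Z[G]$. The map $x\mapsto[x]-[0]$ is a homomorphism from $G$ onto $I/I^2$. Hence $mI\subseteq I^2$, and so $m^dI\subseteq I^{d+1}$. The linear extension of $P$ vanishes on $I^{d+1}$ and takes the value $P(x)$ at $[x]-[0]$.
\end{proof}

\noindent The following is a standard Ramsey-theoretic form of Warning's theorem.

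\begin{lemma}\label{lem:warning}
If $Q:G\to H$ has degree at most $d$, then every nonempty fibre of $Q$ has density at least $c(d,|H|)>0$.
\end{lemma}

\begin{proof}
Fix $x\in G$ and $h\in G^L$. For $S\subseteq[L]$ let $\partial_{h_S}=\prod_{i\in S}\partial_{h_i}$. For $T\subseteq[L]$ we have
\[
Q(x+1_T\cdot h)-Q(x)=\sum_{S\subseteq T,\ 1\le|S|\le d}\partial_{h_S}Q(x).
\]
If $L$ is large in terms of $d$ and $|H|$, Ramsey's theorem gives $T$ of size $d!\,|H|$ on which the summand depends only on $|S|$. The sum then vanishes, since $|H|$ divides $\binom{|T|}{j}$ for $1\le j\le d$. Thus for every $h$, some point $x+\omega\cdot h$ with $\omega\in V_L$ lies in the fibre of $x$. For random $h$ each of these points is uniform in $G$, so the fibre has density at least $2^{-L}$.
\end{proof}

\noindent The \emph{bias} of a multilinear map $T:A_1\times\dots\times A_d\to\T$ is $\bias(T)=\E\,e(T)$. If $P$ has degree at most $d$, then $\mathrm{d}^dP(v_1,\dots,v_d)=\partial_{v_1}\cdots\partial_{v_d}P$ is multilinear, and
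\begin{equation}\label{eq:bias}
|\E\,e(P)|^{2^d}\le\|e(P)\|_{U^d}^{2^d}=\bias(\mathrm{d}^dP).
\end{equation}
The next fact is well known for vector spaces; see \cite{Lov}.

\begin{lemma}\label{lem:restrict}
The bias of a multilinear map does not decrease when each argument is restricted to a subgroup.
\end{lemma}

\begin{proof}
The bias is the probability that $T(a_1,\dots,a_{d-1},\cdot)$ vanishes identically. This does not decrease when $A_d$ is replaced by a subgroup. Treat each argument in turn.
\end{proof}

\begin{lemma}\label{lem:CS}
\textup{(i)} Every configuration $K\le G^{t+1}$ has complexity at most $t-1$.

\noindent\textup{(ii)} Let $\nu\in V_n$, and suppose that $f_\omega$ is $1$-bounded for $\omega\ne\nu$. Then for every $x\in G$,
\[
|\D_n\mathbf{f}(x)|\le\min\big(\|f_\nu\|_1,\ \|f_\nu\|_{U^n}\big).
\]
\end{lemma}

\begin{proof}
Let $\pi:A\to G$ be a homomorphism, let $A_1,\dots,A_n\le A$ satisfy $\pi(A_j)=G$, and let $b_j$ be a $1$-bounded $A_j$-invariant function on $A$. Then
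\begin{equation}\label{eq:box}
\Big|\E_{u\in A}f(x+\pi u)\prod_{j=1}^nb_j(u)\Big|\le\|f\|_{U^n}.
\end{equation}
To see this, replace $u$ by $u+v_1+\dots+v_n$ with $v_j\in A_j$, and apply the Cauchy--Schwarz inequality once in each $v_j$. For (i), use \eqref{eq:box} with $A=K$, $\pi u=u_0$ and $A_j=\{u\in K:u_j=0\}$.

In (ii), the first bound holds because $x+\nu\cdot h$ is uniform. For the second, choose $i$ with $\nu_i=1$. Define $w_j\in\Z^n$ by $w_j=e_j$ if $\nu_j=1$, and $w_j=e_i-e_j$ otherwise. Then $\nu\cdot w_j=1$ for all $j$, while every other $\omega\in V_n$ is orthogonal to some $w_j$. Apply \eqref{eq:box} with $A=G^n$, $\pi h=\nu\cdot h$ and $A_j=w_jG$.
\end{proof}

\noindent Now fix a non-principal ultrafilter on $\mathbb{N}$; all limits in $\ell$ are taken along it. A \emph{limit group} is an ultraproduct $G$ of finite $m$-torsion abelian groups $G_\ell$. A uniformly bounded sequence of functions $f_\ell$ on $G_\ell$ defines a \emph{limit function} $f(x)=\lim f_\ell(x_\ell)$. Two sequences define the same limit function exactly when their distance in the supremum norm tends to $0$. We may therefore define averages, partial averages, $L^p$-norms and Gowers norms as the limits of the finite ones. An ultraproduct of subsets is \emph{null} if its indicator has average $0$.

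For a limit group $G$, we let $\Poly_d(G)$ be the set of limits of sequences $P_\ell\in\Poly_d(G_\ell)$. By Lemma \ref{lem:values} these take values in $m^{-d}\Z/\Z$.

\begin{defn}
A map on a limit group $G$ is \emph{$d$-determined} if it is, at every point, a function of a fixed finite list of elements of $\Poly_d(G)$. It is \emph{determined} if it is $d$-determined for some $d$. The same terms apply to sets, through their indicators.
\end{defn}

\noindent The $0$-determined maps are the constants. By Fourier expansion on a finite group, a complex function is $d$-determined exactly when it is a finite linear combination of phases $e(P)$ with $P\in\Poly_d(G)$. If the function is $1$-bounded, the coefficients can be taken $1$-bounded. Lemma \ref{lem:warning} has the following consequence:
\begin{equation}\label{eq:null}
\text{a determined null set is empty.}
\end{equation}

\begin{lemma}\label{lem:weakreg}
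Let $f$ be a $1$-bounded limit function, and let $k\ge1$ and $\eta>0$. There is a partition $\mathcal{B}$ into the joint level sets of finitely many elements of $\Poly_k(G)$ such that $\|f-\E(f|\mathcal{B})\|_{U^{k+1}}\le\eta$.
\end{lemma}

\begin{proof}
Start with the trivial partition. If the inequality fails, Theorem \ref{thm:JST} gives $P\in\Poly_k(G)$ such that $e(P)$ has correlation at least $c(k,m,\eta)>0$ with $f-\E(f|\mathcal{B})$. Refining $\mathcal{B}$ by $P$ increases $\|\E(f|\mathcal{B})\|_2^2$ by at least $c^2$. This can happen only finitely often.
\end{proof}

\section{Averages over cubes with a fixed vertex}\label{sec:pinned}

\noindent We prove the following two statements together, for all limit groups $G$. For prime $m$, the first is a result of \cite{TZ}.

\begin{proposition}\label{prop:A}
Let $d\ge1$. If $P\in\Poly_d(G)$ and $\|e(P)\|_{U^d}>0$, then $P$ is $(d-1)$-determined.
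\end{proposition}

\begin{proposition}\label{prop:B}
Let $d\ge0$ and $n\ge1$. If every $f_\omega$, $\omega\in V_n$, is $d$-determined, then so is $\D_n\mathbf{f}$.
\end{proposition}

\noindent Call these statements $A_d$ and $B_d$. Since $B_0$ is trivial, it suffices to prove the two implications below.

\begin{proof}[Proof that $B_{d-1}$ implies $A_d$]
For $d=1$, the phase $e(P)$ is a character with nonzero mean, so $P=0$. Let $d\ge2$. By Theorem \ref{thm:JST} there is $P'\in\Poly_{d-1}(G)$ such that $Q=P-P'$ has $\mu:=\E\,e(Q)\ne0$. It suffices to show that $Q$ is $(d-1)$-determined.

As in \cite{BV}, we start from the identity
\[
e(Q(x))=\overline{\mu}^{\,-1}\,\E_v\,e(-\partial_vQ(x)).
\]
Replacing the average by an average over $s$ independent samples of $v$ gives an expected squared $L^2$-error of at most $1/(s|\mu|^2)$. We fix good samples in each $G_\ell$, and project the values of the resulting function to the unit disc. For $s$ large this gives a $1$-bounded $(d-1)$-determined function $g$ with
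\[
\|g-e(Q)\|_1\le2^{-d-1}m^{-d}.
\]

Let $f_\omega=e(Q)$ for $\omega\in V_{d+1}$ of odd weight, and $f_\omega=e(-Q)$ for $\omega$ of even weight. Since $Q$ has degree at most $d$, we have $\D_{d+1}\mathbf{f}=e(Q)$. Define $\mathbf{g}$ in the same way from $g$ and $\overline g$. Changing one factor at a time and using the $L^1$-bound of Lemma \ref{lem:CS}(ii), we obtain
\[
|e(Q(x))-\D_{d+1}\mathbf{g}(x)|\le m^{-d}\qquad\text{for every }x\in G.
\]
Distinct $m^d$-th roots of unity are at distance at least $4m^{-d}$. Hence $Q(x)$ is a function of $\D_{d+1}\mathbf{g}(x)$, which is $(d-1)$-determined by $B_{d-1}$.
\end{proof}

\begin{proof}[Proof that $A_d$ and $B_{d-1}$ imply $B_d$]
By linearity we may assume that $f_\omega=e(P_\omega)$ with $P_\omega\in\Poly_d(G)$. Identify each $\omega$ with its support, and for $S\subseteq[n]$ put
\[
R_S=\sum_{\omega\in V_n,\ \omega\supseteq S}P_\omega\ \in\Poly_d(G).
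\]
We have $P_\omega(x+\omega\cdot h)=\sum_{S\subseteq\omega}\partial_{h_S}P_\omega(x)$, and differences of order greater than $d$ vanish. Therefore
\begin{equation}\label{eq:Phi}
\Phi_x(h):=\sum_{\omega\in V_n}P_\omega(x+\omega\cdot h)=R_\emptyset(x)+\sum_{1\le|S|\le d}\partial_{h_S}R_S(x).
\end{equation}
Note that $\D_n\mathbf{f}(x)=\E_h\,e(\Phi_x(h))$.

Suppose first that $\|e(R_S)\|_{U^d}=0$ for some $S$ with $1\le|S|\le d$. For each $x$, the map $\Phi_x$ has degree at most $d$ on $G^n$. Choose a surjection $i:[d]\to S$, and restrict the $j$-th argument of $\mathrm{d}^d\Phi_x$ to the $i(j)$-th factor of $G^n$. The restricted form is
\[
\sum_{\omega\in V_n}\mathrm{d}^dP_\omega\big(\omega_{i(1)}v_1,\dots,\omega_{i(d)}v_d\big)=\mathrm{d}^dR_S(v_1,\dots,v_d),
\]
which does not depend on $x$. By \eqref{eq:bias} and Lemma \ref{lem:restrict},
\[
|\D_n\mathbf{f}(x)|\le\|e(R_S)\|_{U^d}=0\qquad\text{for every }x\in G.
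\]

Otherwise, $A_d$ shows that every $R_S$ with $1\le|S|\le d$ is $(d-1)$-determined. For $T\subseteq[n]$, the function
\[
g_T=e\Big(\sum_{S\supseteq T,\ 1\le|S|\le d}(-1)^{|S\setminus T|}R_S\Big)
\]
is then $(d-1)$-determined as well. Expanding the differences in \eqref{eq:Phi} gives
\[
\D_n\mathbf{f}=e(R_\emptyset)\cdot g_\emptyset\cdot\D_n\big((g_T)_{T\ne\emptyset}\big).
\]
The last factor is $(d-1)$-determined by $B_{d-1}$, so the product is $d$-determined.
\end{proof}

\noindent We record two further consequences of Proposition \ref{prop:A}. The first applies to arbitrary averages, at the price of a null set.

\begin{lemma}\label{lem:average}
Let $G,H$ be limit groups and let $F:G\times H\to\mathbb{C}$ be $d$-determined. There is a $d$-determined function $F'$ on $G$ with $\|\E_hF(\cdot,h)-F'\|_2=0$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. We may assume that $F=e(R)$ with $R\in\Poly_d(G\times H)$. Let $R^*(x,h,h')=R(x,h)-R(x,h')$. If $\|e(R^*)\|_{U^d}=0$, then \eqref{eq:bias} gives $\|\E_hF(\cdot,h)\|_2^2=\E\,e(R^*)=0$. Otherwise $R^*$ is $(d-1)$-determined, by Proposition \ref{prop:A}. Since this holds at every point, we may set $h'=0$. Thus $F(x,h)$ is $e(R(x,0))$ times a $(d-1)$-determined function of $(x,h)$, and the induction hypothesis applies.
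\end{proof}

\begin{lemma}\label{lem:lower}
Let $F:G\to\mathbb{C}$ be determined, and suppose that it can be approximated arbitrarily well in $L^2$ by $k$-determined functions. Then $F$ is $k$-determined.
\end{lemma}

\begin{proof}
Expand $F$ in polynomial phases. If a phase $e(P)$ with $P\in\Poly_d(G)$ and $d>k$ has nonzero $U^d$-norm, use Proposition \ref{prop:A} to expand it in phases of degree at most $d-1$. Working downwards in $d$, we obtain $F=F_1+F_2$. Here $F_1$ is $k$-determined, and $F_2$ is a finite combination of phases, each with zero $U^d$-norm for some $d>k$.

Multiplication by a phase of degree at most $k$ preserves these norms, so $F_2$ is orthogonal to all $k$-determined functions. It is therefore orthogonal to both $F_1$ and $F$, whence $\|F_2\|_2=0$. By \eqref{eq:null}, $F_2$ vanishes identically.
\end{proof}

\section{Colourings determined by local rules}\label{sec:exact}

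\noindent We shall use the polynomial cross-sections of \cite[Theorem 5.8]{CGSS2}: every surjective homomorphism between finite $m$-torsion abelian groups has a right inverse of degree $O_m(1)$. A composition of maps of degrees $a$ and $b$ has degree at most $ab$. Hence, if $\pi:K\to G$ is a limit of surjective homomorphisms and $\psi\circ\pi$ is determined, then $\psi$ is determined. The degree may increase in this step, and Lemma \ref{lem:lower} will bring it back to $k$.

\begin{proof}[Proof of Theorem \ref{thm:config}]
If the theorem fails, there are examples $(G_\ell,K_\ell,\phi_\ell,\Psi_\ell)$ in which $\phi_\ell$ is not a function of $\ell$ elements of $\Poly_k(G_\ell)$. Let $(G,K,\phi,\Psi)$ be their ultraproduct. To reach a contradiction it suffices to show that $\phi$ is $k$-determined.

For $\sigma\in\Sigma$ let $f_\sigma$ be the indicator of $\phi^{-1}(\sigma)$. Let $K_0=\{v\in K:v_0=0\}$. By the definition of a configuration, $v\mapsto v_j$ maps $K_0$ onto $G$ for each $j\in[t]$. Averaging \eqref{eq:rule} over a coset of $K_0$ gives, for every $u\in K$,
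\begin{equation}\label{eq:selfdual}
f_\sigma(u_0)=\sum_{c\in\Psi^{-1}(\sigma)}\E_{v\in K_0}\prod_{j=1}^tf_{c_j}(u_j+v_j).
\end{equation}

\emph{Step 1: approximation in $L^2$.} Apply Lemma \ref{lem:weakreg} to $f_\sigma$ with parameter $\eta$, and let $g_\sigma:G\to[0,1]$ be the resulting conditional expectation. By \eqref{eq:selfdual} and the complexity assumption,
\begin{equation}\label{eq:L2}
\|f_\sigma-g_\sigma\|_2^2=\langle f_\sigma-g_\sigma,f_\sigma\rangle\le|\Sigma|^t\eta.
\end{equation}

\emph{Step 2: equality outside a null set.} Replace each $f_{c_j}$ in \eqref{eq:selfdual} by $g_{c_j}$. Since $u_j+v_j$ is uniform in $G$, the error at every $u$ is at most $t|\Sigma|^t\max_\sigma\|f_\sigma-g_\sigma\|_1$. Fix $\eta$ so small that this is at most $1/10$. Lemma \ref{lem:average}, applied on $K\times K_0$, now gives determined functions $F_\sigma$ on $K$ with
\[
|f_\sigma(u_0)-F_\sigma(u)|\le1/5\qquad\text{for all }\sigma\in\Sigma
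\]
outside a null set of $u$. Let $\widetilde\psi(u)$ be the colour $\sigma$ maximizing $\operatorname{Re}F_\sigma(u)$, with ties broken in a fixed order. Then $\widetilde\psi$ is determined, and $\widetilde\psi(u)=\phi(u_0)$ outside a null set.

The set of $(u,v)\in K\times K_0$ with $\widetilde\psi(u+v)\ne\widetilde\psi(u)$ is determined and null, so it is empty by \eqref{eq:null}. Thus $\widetilde\psi(u)=\psi(u_0)$ for some $\psi:G\to\Sigma$. This map is determined, by the remark on cross-sections, and it agrees with $\phi$ outside a null set.

\emph{Step 3: equality everywhere.} The set of $u\in K$ with $\psi(u_0)\ne\Psi(\psi(u_1),\dots,\psi(u_t))$ is determined and null, so it too is empty. Let $x\in G$, and choose $u\in K$ with $u_0=x$. For all $v\in K_0$ outside a null set, $\phi$ and $\psi$ agree at each of the points $u_j+v_j$, $j\in[t]$. Both maps satisfy \eqref{eq:rule} at $u+v$, so $\phi(x)=\psi(x)$.

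It follows that each $f_\sigma$ is determined. As \eqref{eq:L2} holds for every $\eta>0$, Lemma \ref{lem:lower} shows that each $f_\sigma$ is $k$-determined. Hence so is $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
We first show that \eqref{eq:cuberule} forces bounded torsion. Fix $x,y\in G$, and for $j\in\Z$ let
\[
w_j=\big(\phi(x+jy),\dots,\phi(x+(j+k)y)\big)\in\Sigma^{k+1}.
\]
Taking $h=(y,\dots,y)$ in \eqref{eq:cuberule} gives $w_{j-1}=\Theta(w_j)$ for a fixed map $\Theta:\Sigma^{k+1}\to\Sigma^{k+1}$. Each $w_j$ lies in the image of every iterate of $\Theta$, so it is a periodic point of $\Theta$. Therefore $w_m=w_0$ for $m=(|\Sigma|^{k+1})!$. Thus $\phi$ factors through $G/mG$, and we may assume that $mG=0$.

Every finite subset of $G$ now lies in a finite subgroup. By Theorem \ref{thm:config}, on each finite subgroup $\phi$ has the form $F(P_1,\dots,P_r)$, with $r$ depending only on $k$ and $|\Sigma|$. The $P_i$ take values in the finite group $\Lambda=m^{-k}\Z/\Z$. In the compact space $(\Lambda^r)^G\times\Sigma^{\Lambda^r}$, consider for each finite subgroup the set of pairs $((P_i)_i,F)$ that give such a representation on it. These sets are closed and have the finite intersection property. A point in their intersection proves the theorem, with $N=m^k$.
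\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Q}]
In a $k$-step nilspace, any one vertex of a $(k+1)$-cube is determined by the others. So a morphism $\phi:G\to X$ satisfies \eqref{eq:cuberule} with $\Sigma=X$. Let $Y=(N^{-1}\Z/\Z)^r$, with the filtration $Y_i=Y$ for $i\le k$ and $Y_{k+1}=0$. Then $g=(P_1,\dots,P_r)$ is a morphism $G\to Y$, and $\phi=F\circ g$.
\end{proof}

\begin{remark}
Let $\mathcal{C}$ be a family of maps $\mathbb{F}_q^n\to\Sigma$ that is closed under composition with all affine maps. Suppose that, within $\mathcal{C}$, the value at some point $a_0$ is determined by the values at $t\ge2$ other points $a_1,\dots,a_t$. The affine images of $(a_0,\dots,a_t)$ form a configuration. By Theorem \ref{thm:config}, every member of $\mathcal{C}$ is a function of $O_{q,t,|\Sigma|}(1)$ polynomials of degree at most $t-1$. Approximate descriptions of affine-invariant codes by such polynomials were used by Bhattacharyya and Gopi \cite{BG}.
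\end{remark}

\section{The uniform inverse theorem and its consequences}\label{sec:uniform}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
If the theorem fails for some $\varepsilon$, choose for each $\ell$ an example admitting no approximation with $r=\ell$, and let $(G,\mathbf{f})$ be the limit. Lemma \ref{lem:weakreg} gives $1$-bounded $k$-determined functions $g_\omega$ with $\|f_\omega-g_\omega\|_{U^{k+1}}\le2^{-k-2}\varepsilon$. Changing one factor at a time and using Lemma \ref{lem:CS}(ii), we get
\[
\sup_{x\in G}|\D_{k+1}\mathbf{f}(x)-\D_{k+1}\mathbf{g}(x)|\le\varepsilon/2.
\]
By Proposition \ref{prop:B}, the $1$-bounded function $\D_{k+1}\mathbf{g}$ is $k$-determined. So it equals $\sum_{i\le r}c_ie(P_i)$ for some finite $r$, with $P_i\in\Poly_k(G)$ and $|c_i|\le1$. For all $\ell$ in a set belonging to the ultrafilter, the corresponding sum on $G_\ell$ approximates the dual function within $\varepsilon$. Taking such an $\ell>r$ gives a contradiction.
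\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Bog}]
Let $D$ be the dual function with $f_\omega=1_A$ for all $\omega\in V_{k+1}$, and let $\eta=\varepsilon^{2^{k+1}}$. The set $A'=\{x\in A:D(x)<\eta\}$ satisfies
\[
(|A'|/|G|)^{2^{k+1}}\le\|1_{A'}\|_{U^{k+1}}^{2^{k+1}}\le\E\,1_{A'}D\le\eta,
\]
so $|A'|\le\varepsilon|G|$. Let $g$ be the approximation to $D$ within $\eta/4$ given by Theorem \ref{thm:uniform}, and put $W=\{\operatorname{Re}g>\eta/2\}$. Then $W$ contains $A\setminus A'$, and $D>\eta/4$ at every point of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Suppose that $m\Gamma=0$. Let $X$ be minimal of order $k$, and fix $x_*\in X$. We claim that for each $f\in C(X)$, the function $\gamma\mapsto f(\gamma x_*)$ is a uniform limit of finite combinations of phases $e(P)$ with $P\in\Poly_k(\Gamma)$.

The projection $Q^{k+1}(X)\to X^{V_{k+1}}$ is injective, hence a homeomorphism onto its image. Let $\varepsilon>0$. The Stone--Weierstrass theorem gives scalars $a_j$ and $1$-bounded functions $f_{j,\omega}\in C(X)$ such that
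\[
\Big|f(x_0)-\sum_{j=1}^Ja_j\prod_{\omega\in V_{k+1}}f_{j,\omega}(x_\omega)\Big|\le\varepsilon\qquad\text{for all }(x_\omega)_\omega\in Q^{k+1}(X).
\]
Let $G\le\Gamma$ be finite. Take $x_\omega=(\gamma+\omega\cdot h)x_*$ and average over $h\in G^{k+1}$. This shows that on $G$ the function $f(\gamma x_*)$ is within $\varepsilon$ of a combination of $J$ dual functions with coefficients $a_j$. By Theorem \ref{thm:uniform}, it is within $2\varepsilon$ of a combination of phases of degree at most $k$. The number of terms and the size of the coefficients are bounded independently of $G$, and the polynomials take values in $\Lambda=m^{-k}\Z/\Z$. Compactness, as in the proof of Theorem \ref{thm:cube}, gives the same approximation on all of $\Gamma$. This proves the claim.

Since $C(X)$ is separable, one countable family $y_*=(P_i)_{i\in\mathbb{N}}$ of polynomials suffices for all $f$ and $\varepsilon$. Let $Z$ be the compact group of all sequences of maps $\Gamma\to\Lambda$ of degree at most $k$, with $\Gamma$ acting by translation. Let $Y$ be the orbit closure of $y_*$. The evaluations $(R_j)_j\mapsto R_i(\gamma)$ are continuous polynomials of degree at most $k$ on $Y$, and they separate points.

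The action on $Z$ is distal. Indeed, if $z\ne0$, then a nonzero iterated difference $\partial_{\gamma_1}\cdots\partial_{\gamma_j}z$ with $j\ge0$ maximal is fixed by $\Gamma$. It is the image of every point in the orbit of $z$ under one continuous endomorphism, so this orbit cannot accumulate at $0$. Orbit closures in distal systems are minimal, so $Y$ is minimal.

By the claim, for each $f\in C(X)$ there is a unique $\widetilde f\in C(Y)$ with $\widetilde f(\gamma y_*)=f(\gamma x_*)$ for all $\gamma$. The map $f\mapsto\widetilde f$ is an injective, equivariant, unital $*$-homomorphism. It therefore comes from a factor map $Y\to X$.
\end{proof}

\section{Final remarks and open questions}

\noindent Two natural extensions of these results are false. First, Corollary \ref{cor:Q} needs an abelian domain. Rips \cite{Rips} constructed a finite $2$-group $G$ of class $3$ with an element $z\ne1$ such that $z-1$ lies in the fourth power of the augmentation ideal. With its lower central series, $G$ is a $3$-step nilspace. Every polynomial $G\to\T$ of degree at most $3$ takes the same value at $z$ and at $1$, so the identity morphism of $G$ is not a function of such polynomials. Secondly, Theorem \ref{thm:uniform} does not extend to all multiple correlations. Bri\"et and Labib \cite{BL} showed that uniform approximation fails for averages over progressions, viewed as functions of the common difference.

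The main shortcoming of this paper is that it gives no explicit bounds. In particular, it does not prove that $\varepsilon$ in Theorem \ref{thm:JST} can be taken polynomial in $\delta$. Over $\mathbb{F}_p^n$, Green and Peluse \cite{GP} have proved polynomial bounds for the $U^4$-norm, and Mili\'cevi\'c \cite{Mil} has proved quasipolynomial bounds for all Gowers norms in high characteristic. The counterpart of polynomial bounds for our exact theorem is the following.

\begin{question}
For fixed $k$ and $m$, can one take $r=O_{k,m}(\log|\Sigma|)$ in Theorem \ref{thm:cube} when $G$ is $m$-torsion?
\end{question}

\begin{thebibliography}{99}

\bibitem{BG} A. Bhattacharyya and S. Gopi, \emph{Lower bounds for constant query affine-invariant LCCs and LTCs}, ACM Trans. Comput. Theory \textbf{9} (2017).

\bibitem{BV} A. Bogdanov and E. Viola, \emph{Pseudorandom bits for polynomials}, SIAM J. Comput. \textbf{39} (2010).

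\bibitem{BL} J. Bri\"et and F. Labib, \emph{High-entropy dual functions over finite fields and locally decodable codes}, Forum Math. Sigma \textbf{9} (2021).

\bibitem{CGSS1} P. Candela, D. Gonz\'alez-S\'anchez and B. Szegedy, \emph{On higher-order Fourier analysis in characteristic $p$}, arXiv:2109.15281.

\bibitem{CGSS2} P. Candela, D. Gonz\'alez-S\'anchez and B. Szegedy, \emph{On the inverse theorem for Gowers norms in abelian groups of bounded torsion}, arXiv preprint, November 2023.

\bibitem{GP} B. Green and S. Peluse, \emph{A polynomial inverse theorem for the $U^4(\mathbf{F}_p^n)$-norm}, arXiv:2612.13906.

\bibitem{GT} B. Green and T. Tao, \emph{The distribution of polynomials over finite fields, with applications to the Gowers norms}, Contrib. Discrete Math. \textbf{4} (2009).

\bibitem{HKM} B. Host, B. Kra and A. Maass, \emph{Nilsequences and a structure theorem for topological dynamical systems}, Adv. Math. \textbf{224} (2010).

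\bibitem{JST1} A. Jamneshan, O. Shalom and T. Tao, \emph{The structure of totally disconnected Host--Kra--Ziegler factors, and the inverse theorem for the $U^k$ Gowers uniformity norms on finite abelian groups of bounded torsion}, arXiv:2303.04860.

\bibitem{JST2} A. Jamneshan, O. Shalom and T. Tao, \emph{Polynomial towers and inverse Gowers theory for bounded-exponent groups}, arXiv:2601.00961.

\bibitem{KL} T. Kaufman and S. Lovett, \emph{Worst case to average case reductions for polynomials}, Proc. 49th IEEE FOCS (2008).

\bibitem{Lov} S. Lovett, \emph{The analytic rank of tensors and its applications}, Discrete Anal. (2019).

\bibitem{Mil} L. Mili\'cevi\'c, \emph{A quasipolynomial inverse theorem for the $\mathsf{U}^k(\mathbb{F}_p^n)$ norm in the high characteristic}, arXiv:2609.33733.

\bibitem{Rips} E. Rips, \emph{On the fourth integer dimension subgroup}, Israel J. Math. \textbf{12} (1972).

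\bibitem{TZ} T. Tao and T. Ziegler, \emph{The inverse conjecture for the Gowers norm over finite fields in low characteristic}, Ann. Comb. \textbf{16} (2012).

\end{thebibliography}

\end{document}
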